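# The optimal constant and error term for sets in $\mathbb Z^k$ with doubling near $2^k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A\subset\mathbb Z^k$ have large thickness $h$ and small deficit $d_k(A)=|A+A|-2^k|A|$. Van Hintum, Spink and Tiba proved that $A$ misses at most $c_kd_k(A)+O_k(h^{-\beta_k}|A|)$ points of the smallest convex progression containing it, where $c_k<(4k)^{5k}$ and $\beta_k\sim4/k^2$. We prove this with any constant greater than $1/k$ and with error term $O(|A|/h)$. Both are best possible in every dimension. We also determine the optimal constants for subsets of $\mathbb R^k$ and for the related infimum-convolution inequality.

## 1. Introduction

We write $|\cdot|$ for cardinality, $\operatorname{vol}$ for Lebesgue measure, and $tK$ for a dilate of $K$. The *thickness* of a finite set $A\subset\mathbb Z^k$ is the least number of parallel hyperplanes covering it. Let $\Lambda_A$ be the affine lattice generated by $A$, and put
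$$\widehat{\operatorname{co}}(A)=\operatorname{conv}(A)\cap\Lambda_A,\qquad m(A)=|\widehat{\operatorname{co}}(A)\setminus A|,\qquad d_k(A)=|A+A|-2^k|A|.$$
All constants may depend on $k$.

### Previous results

For $k=1$, Freiman's $3|A|-4$ theorem gives $m(A)\le d_1(A)+1$ when $d_1(A)\le |A|-4$. The main theorem of the source paper [1, Theorem 1.3] states that if $d_k(A)\le\Delta_k|A|$ and $A$ has thickness at least $h\ge m_k$, then
$$m(A)\le c_kd_k(A)+g_kh^{-\beta_k}|A|,\qquad c_k<(4k)^{5k},\quad \beta_k=\frac1{1+\frac12(k-1)\lfloor k/2\rfloor}.$$
Its authors expect that $\beta_k$ is not optimal (Remark 1.4), and they ask for the optimal $c_k$ (Question 1.12).

The related work that I know is as follows. References other than [1] are from memory.

* Van Hintum and Keevash [5, 6] extended linear stability to the optimal range of doubling constants below $2^k+1$, in $\mathbb R^k$ and for non-degenerate discrete sets.
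* Van Hintum, Keevash and Tiba [7] proved Ruzsa's discrete Brunn–Minkowski conjecture. This is a lower bound for sumsets of thick sets, without a stability term.
* In $\mathbb R^k$, linear stability is due to Figalli and Jerison [8] for $k\le3$, and to van Hintum, Spink and Tiba [2] in general, with a constant $k^{O(k)}$. The optimal planar constant follows from [4]. Figalli, van Hintum and Tiba [9] obtained the sharp exponents for two different summands.
* For the continuous functional analogue, [3] finds the optimal constant in dimensions at most three and conjectures its value in general.

To my knowledge, neither the optimal constant nor the optimal error term in the lattice theorem was known for any $k\ge2$.

### New results

**Theorem 1.** Let $k\ge1$.

**(a)** For every $c>1/k$ there are $\Delta,g,h_0>0$ such that every finite $A\subset\mathbb Z^k$ with $d_k(A)\le\Delta|A|$ and thickness at least $h\ge h_0$ satisfies
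$$\boxed{\;|\widehat{\operatorname{co}}(A)\setminus A|\le c\,d_k(A)+\frac gh\,|A|.\;}$$

**(b)** For every $\Delta<1$ there are $c,g,h_0>0$ for which the same statement holds.

**(c)** These results are optimal. Part (a) fails for $c<1/k$, and also for $c=1/k$ when $k\ge2$. For no $c,\Delta>0$ can $g/h$ be replaced by $o(1/h)$. Part (b) fails for $\Delta=1$.

Part (a) is the main result. In (b), the range $\Delta<1$ is that of van Hintum and Keevash, and the new feature is the error term. The proofs use compactness, so they do not give explicit values of the auxiliary constants.

**Theorem 2.** For every $c>1/k$ there is $\Delta>0$ such that every compact $B\subset\mathbb R^k$ of positive volume with $\operatorname{vol}(B+B)\le(2^k+\Delta)\operatorname{vol}B$ satisfies
$$\operatorname{vol}(\operatorname{conv}(B)\setminus B)\le c\,\big(\operatorname{vol}(B+B)-2^k\operatorname{vol}B\big).$$
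This fails for $c<1/k$.

For $f:A\to[0,1]$, let $\hat f$ be its lower convex envelope on $\operatorname{conv}A$. For $z\in A+A$, let
$$f^\square(z)=\min\{f(x)+f(y):x,y\in A,\ x+y=z\}.$$

**Theorem 3.** There are $g,h_0$ such that the following holds. If $K\subset\mathbb R^k$ is a lattice polytope, $A=K\cap\mathbb Z^k$ has thickness at least $h\ge h_0$, and $f:A\to[0,1]$, then
$$\sum_A(f-\hat f)\le\frac1{k+1}\Big(2^{k+1}\sum_Af-\sum_{A+A}f^\square\Big)+\frac gh|A|.$$
The constant $1/(k+1)$ is optimal, even for simplices.

Theorems 1 and 3 answer both parts of [1, Question 1.12].

**A note on normalisation.** The introduction of [1] asserts that $c_k\ge2^k/k$. That value corresponds to the deficit $\operatorname{vol}(\frac12(B+B))-\operatorname{vol}B$, which is smaller than ours by a factor $2^k$. Indeed, the example given there discretises
$$B=(T\times[-2,0])\cup(V(T)\times\{1\}),$$
where $T$ is a $(k-1)$-simplex with vertex set $V(T)$. Its convex hull adds volume $\operatorname{vol}_{k-1}T$. Up to null sets, $(B+B)\setminus2B$ is the disjoint union of the $k$ prisms $(v+T)\times(0,1]$, $v\in V(T)$. So for $d_k$ the example gives the lower bound $1/k$, in agreement with Theorem 1.

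### Results quoted

**(Q1)** [1, Theorem 1.2] For every $\rho>0$ there are $\Delta,h_0>0$ such that $m(A)\le\rho|A|$ whenever $d_k(A)\le\Delta|A|$ and $A$ has thickness at least $h_0$.

**(Q2)** [2]; see [1, Corollary 1.6]. For every $\rho>0$ there is $\Delta>0$ such that a compact $B\subset\mathbb R^k$ of positive volume with $\operatorname{vol}(B+B)\le(2^k+\Delta)\operatorname{vol}B$ has $\operatorname{vol}(\operatorname{conv}(B)\setminus B)\le\rho\operatorname{vol}B$.

**(Q3)** Green and Tao [10]; see [1, Theorem 2.1]. There is $w=w(k)$ such that every $A\subset\mathbb Z^k$ with $d_k(A)\le|A|$ is covered by $w$ translates of a generalised arithmetic progression of dimension at most $k$ and size at most $|A|$.

**(Q4)** [10]; see [1, Observation 4.12]. If $X\subset\prod_{i=1}^k\{1,\dots,n_i\}$, then $d_k(X)\ge-4^kn_1\cdots n_k/\min_in_i$.

Of these, Theorem 1(a) uses only (Q1). We also use textbook facts, among them the Brunn–Minkowski inequality and the inclusion $-K\subset kK$ for a convex body with centroid $0$.

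## 2. A coupling on the simplex

For $N\ge2$ let
$$\Sigma_N=\Big\{x\in[0,1]^N:\sum x_i=1\Big\},\qquad H_N=\Big\{z\in[0,1]^N:\sum z_i=2\Big\}.$$
Up to null sets, $2\Sigma_N$ is the disjoint union of $H_N$ and the $N$ corners $e_i+\Sigma_N$. So $H_N$ occupies the fraction $1-N2^{1-N}$ of $2\Sigma_N$.

**Theorem 4.** For every $N\ge3$ there are random vectors $X,Y$, each uniform on $\Sigma_N$, such that $X+Y$ is uniform on $H_N$.

The idea of using such a representation comes from [3], where it is achieved for $N\le4$ by explicit maps. We obtain it for all $N$ by coupling three Gibbs samplers. The one-dimensional fact behind each step is known in the theory of joint mixability [11].

*Proof.* We define a Markov chain on the compact set
$$\Omega=\{(x,y)\in\Sigma_N^2:x+y\in H_N\}.$$
Given $(x,y)$, choose a pair $i<j$ uniformly at random and put
$$a=x_i+x_j,\qquad b=y_i+y_j,\qquad s=\min(a+b,\,2-a-b).$$
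Since $a,b\in[0,1]$, we have $|a-b|\le s\le a+b$. Hence there is a least $\alpha\in[0,\pi]$ for which the vectors $p=(a,0,0)$ and $q=b(\cos\alpha,\sin\alpha,0)$ satisfy $\|p+q\|_2=s$. Choose $\theta$ uniformly on the unit sphere of $\mathbb R^3$ and set
$$x_i'=\frac{a+p\cdot\theta}2,\quad x_j'=a-x_i',\qquad y_i'=\frac{b+q\cdot\theta}2,\quad y_j'=b-y_i'.$$
Leave the other coordinates unchanged.

By Archimedes' theorem, $u\cdot\theta$ is uniform on $[-\|u\|_2,\|u\|_2]$ for every $u\in\mathbb R^3$. So $x_i'$ is uniform on $[0,a]$, $y_i'$ is uniform on $[0,b]$, and $x_i'+y_i'$ is uniform on
$$\Big[\frac{a+b-s}2,\frac{a+b+s}2\Big]=[\max(0,a+b-1),\ \min(1,a+b)].$$
Thus $x'$ and $y'$ are uniform on the chords of $\Sigma_N$ in direction $e_i-e_j$ through $x$ and $y$ respectively. Also $x'+y'$ is uniform on the chord of $H_N$ in that direction through $x+y$. In particular, $(x',y')\in\Omega$.

Start the chain at $X_0=Y_0=Z/2$, with $Z$ uniform on $H_N$. Resampling uniformly along parallel chords preserves the uniform measure. Hence $X_n+Y_n$ is uniform on $H_N$ for every $n$.

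The vectors $X_0,Y_0$ have a common bounded density $f_0$ with respect to the uniform probability measure on $\Sigma_N$. Let $P_{ij}$ be the orthogonal projection in $L^2(\Sigma_N)$ that averages along chords in direction $e_i-e_j$, and let $P$ be the mean of the $P_{ij}$. Then $X_n$ and $Y_n$ both have density $P^nf_0$.

The operator $P$ is self-adjoint with spectrum in $[0,1]$. By the spectral theorem, $P^nf_0$ converges in $L^2$ to some $f$ with $Pf=f$. Now $\|f\|^2=\langle Pf,f\rangle$ is the mean of the numbers $\|P_{ij}f\|^2$, so $P_{ij}f=f$ for all $i<j$. The distributional derivatives of $f$ in all the directions $e_i-e_j$ therefore vanish in the relative interior of $\Sigma_N$. So $f$ is constant, and $f=1$ because it has integral $1$.

Any weak subsequential limit of the laws of $(X_n,Y_n)$ is the required coupling. ∎

## 3. The continuous inequality

**Lemma 5.** For every $\varepsilon>0$ there is $\eta\in(0,1)$ with the following property. Let $T=\operatorname{conv}(0,v_1,\dots,v_k)$ be a $k$-simplex, let $B\subset T$ be compact and contain $v_1,\dots,v_k$, and put $M=\frac12(B+B)$. Then
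$$\operatorname{vol}\big(T\setminus(M\cup(1-\eta)T)\big)\le(1-k2^{-k}+\varepsilon)\operatorname{vol}(T\setminus B).$$

*Proof.* By linear invariance, take $v_i=e_i$. Suppose there are counterexamples $B_n$ with $\eta_n\to0$. Put
$$M_n=\tfrac12(B_n+B_n),\qquad E_n=T\setminus B_n,\qquad E_n'=T\setminus(M_n\cup(1-\eta_n)T).$$
Then $E_n'\subset E_n$ and
$$\operatorname{vol}E_n'>(1-k2^{-k}+\varepsilon)\operatorname{vol}E_n.\tag{1}$$

**Step 1: limit measures.** Since $1-k2^{-k}\ge\frac12$, we have $0<\operatorname{vol}E_n\le2\operatorname{vol}E_n'\to0$. Define measures on $T$ by
$$\mu_n(U)=\frac{\operatorname{vol}(U\cap E_n)}{\operatorname{vol}E_n},\qquad \nu_n(U)=\frac{\operatorname{vol}(U\cap E'_n)}{\operatorname{vol}E_n}.$$
Pass to a subsequence along which they converge weakly to $\mu$ and $\nu$. Then $\mu(T)=1$, and $\nu$ is supported on the facet $F=\operatorname{conv}(e_1,\dots,e_k)$.

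Since $M_n\supset\frac12(e_i+B_n)$, each corner $\frac12(e_i+T)=\{x\in T:x_i\ge\frac12\}$ has $\nu_n$-measure at most $2^{-k}$. Let
$$R=\{x\in T:x_i\le\tfrac12\text{ for all }i\}.$$
This set is closed, so (1) gives
$$\nu(R)\ge\limsup_n\nu_n(R)\ge1-k2^{1-k}+\varepsilon.\tag{2}$$

We will show that every face $G$ of $F$, including $F$ itself, satisfies
$$\nu(G^\circ\cap R)\le(1-N2^{1-N})\,\mu(G^\circ).\tag{3}$$
Here $N$ is the number of vertices of $G$, and $G^\circ$ is its relative interior. The sets $G^\circ$ partition $F$, and $1-N2^{1-N}$ is nonnegative and nondecreasing in the integer $N\ge1$. Summing (3) therefore gives $\nu(R)\le1-k2^{1-k}$, contradicting (2).

If $N=1$, then $G\cap R=\emptyset$ and (3) holds. Fix a face $G$ with $N\ge2$.

**Step 2: a midpoint inequality.** Let $D_r$ be the open ball of radius $r$ about $0$ in the linear space parallel to $G$. Let $x,y\in G^\circ$ and $z=\frac12(x+y)$. We claim that for all sufficiently small $r$,
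$$\nu(z+D_r)\le\tfrac12\big(\mu(x+D_r)+\mu(y+D_r)\big).\tag{4}$$

Take $r$ such that $x+\overline D_r$ and $y+\overline D_r$ lie in $G^\circ$. Fix a vertex $u$ of $G$, and let $w$ range over the vertices of $T$ outside $G$. Every point of $T$ is uniquely of the form
$$p+\sum_wt_w(w-u),\qquad p\in G,\quad t_w\ge0.$$
Conversely, such a point lies in $T$ whenever $\sum t_w$ is at most the barycentric coordinate of $p$ at $u$. Consider the $k$-dimensional convex body
$$S=\overline D_r+\Big\{\sum_wt_w(w-u):t_w\ge0,\ \sum_wt_w\le\tau\Big\}.$$
For small $\tau>0$, the bodies $x+S$, $y+S$ and $z+S$ lie in $T$. Moreover, $z+S$ contains a relatively open subset of $T$ containing $z+D_r$.

Let $\alpha_n$ and $\beta_n$ be the proportions of $x+S$ and $y+S$ occupied by $E_n$. Both tend to $0$. Apply the Brunn–Minkowski inequality to $B_n\cap(x+S)$ and $B_n\cap(y+S)$. It shows that $M_n$ occupies a proportion at least $\sqrt{(1-\alpha_n)(1-\beta_n)}$ of $z+S$. So the proportion of $z+S$ occupied by $E_n'$ is at most
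$$1-\sqrt{(1-\alpha_n)(1-\beta_n)}\le\frac{\alpha_n+\beta_n}{1+\sqrt{(1-\alpha_n)(1-\beta_n)}}.$$
Hence
$$\nu_n(z+S)\le(\tfrac12+o(1))\big(\mu_n(x+S)+\mu_n(y+S)\big).$$
The portmanteau theorem, for open sets on the left and closed sets on the right, gives
$$\nu(z+D_r)\le\tfrac12\big(\mu(x+S)+\mu(y+S)\big).$$
Letting $\tau\downarrow0$ gives (4) with closed balls on the right. Applying this with radii increasing to $r$ gives (4).

**Step 3: densities.** Let $\lambda$ be the uniform probability measure on $G$. For $x\in G^\circ$ put
$$f_\mu(x)=\limsup_{r\to0}\frac{\mu(x+D_r)}{\lambda(x+D_r)},$$
and define $f_\nu$ in the same way. By (4),
$$f_\nu\Big(\frac{x+y}2\Big)\le\frac{f_\mu(x)+f_\mu(y)}2\qquad\text{for all }x,y\in G^\circ.\tag{5}$$

We apply the differentiation theorem [12, Chapter 7] to the restrictions of $\mu$ and $\nu$ to $G^\circ$. It says that the upper density of a finite measure agrees $\lambda$-almost everywhere with the density of its absolutely continuous part, and that the singular part is concentrated where the upper density is infinite.

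In particular, $\int f_\mu\,d\lambda\le\mu(G^\circ)$, so $f_\mu$ is finite almost everywhere. Every point of $G^\circ$ is therefore the midpoint of two points where $f_\mu$ is finite. By (5), $f_\nu$ is finite everywhere on $G^\circ$. Hence $\nu|_{G^\circ}$ has no singular part, and equals $f_\nu\lambda$.

**Step 4: the coupling.** If $N=2$, then $G\cap R$ is a single point, so (3) holds. If $N\ge3$, identify $G$ with $\Sigma_N$, so that $G\cap R=\frac12H_N$. With $X,Y$ as in Theorem 4, inequality (5) gives
$$\nu(G^\circ\cap R)=(1-N2^{1-N})\,\mathbb Ef_\nu\Big(\frac{X+Y}2\Big)\le(1-N2^{1-N})\int f_\mu\,d\lambda.$$
This proves (3), and hence the lemma. ∎

We pass from simplices to general sets by coning over the boundary, as in [1, 2].

**Proposition 6.** For every $\varepsilon>0$ there is $\rho>0$ such that the following holds. If $B\subset\mathbb R^k$ is compact, $K=\operatorname{conv}B$ has positive volume, and $\operatorname{vol}(K\setminus B)\le\rho\operatorname{vol}K$, then
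$$\operatorname{vol}\big(2K\setminus(B+B)\big)\le(2^k-k+\varepsilon)\operatorname{vol}(K\setminus B).$$

*Proof.* Take $\eta$ from Lemma 5 applied with $2^{-k}\varepsilon$, and let $\rho=\frac14(\eta/k)^k$.

First suppose that $K$ is a polytope, assuming only that $\operatorname{vol}(K\setminus B)<2\rho\operatorname{vol}K$. Translate its centroid to $0$, so that $K\cap(-K)\supset\frac1kK$. For $z\in(1-\eta)K$, the body $z+\eta(K\cap(-K))$ lies in $K$, is symmetric about $z$, and has volume at least $4\rho\operatorname{vol}K$. More than half of it lies in $B$, so $B$ meets $2z-B$. Thus
$$(1-\eta)K\subset\tfrac12(B+B).$$
Triangulate $\partial K$ using only vertices of $K$, all of which lie in $B$. Coning from $0$ divides $K$ into simplices $T$. Apply Lemma 5 to each $B\cap T$, sum, and multiply by $2^k$. This gives the claimed inequality.

In general, choose polytopes $K_n$ with vertices in $B$ and $\operatorname{vol}K_n\to\operatorname{vol}K$. For large $n$ the first case applies to $B\cap K_n$. Now let $n\to\infty$. ∎

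*Proof of the inequality in Theorem 2.* Put $\varepsilon=k-1/c$ and $K=\operatorname{conv}B$. By (Q2), Proposition 6 applies when $\Delta$ is small. Therefore
$$\operatorname{vol}(B+B)-2^k\operatorname{vol}B=2^k\operatorname{vol}(K\setminus B)-\operatorname{vol}(2K\setminus(B+B))\ge c^{-1}\operatorname{vol}(K\setminus B).\qquad∎$$

## 4. Transfer to the lattice

In [1], every simplex of a triangulation contributes a lattice-point error, and this causes the loss in the exponent of $h$. We instead apply Proposition 6 to level sets of a smoothing of $A$. Boundary errors then arise only from $\operatorname{conv}A$ itself.

Put $Q_s=[-s,s]^k$. For a convex body $K$, write $K^{+s}=K+Q_s$ and $K^{-s}=\{x:x+Q_s\subset K\}$.

**Lemma 7.** There is $\kappa=\kappa(k)>0$ with the following property. Let $A\subset\mathbb Z^k$ have thickness at least $h\ge2/\kappa$, and put $K=\operatorname{conv}A$ and $v=\operatorname{vol}K$. After a change of basis of $\mathbb Z^k$,
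$$\operatorname{vol}(K^{+s}\setminus K^{-s})=O_k(sv/h)\qquad(0\le s\le\kappa h).\tag{6}$$
The same bound holds for $2K$, and $|K\cap\mathbb Z^k|=v+O_k(v/h)$.

*Proof.* Set $\kappa^{-1}=2k^2(k+1)!$. Let $C=K-K$, and let $C^*$ be its polar body. We use two theorems of Mahler on successive minima [13, Chapters V and VIII]: $\lambda_k(C)\lambda_1(C^*)\le k!$, and $\mathbb Z^k$ has a basis contained in $k\lambda_k(C)C$.

Every nonzero integer linear form takes at least $h$ distinct integer values on $A$. Hence $\lambda_1(C^*)\ge h-1\ge h/2$, and so $\lambda_k(C)\le2k!/h$. Let $o$ be the centroid of $K$, so that $C\subset(k+1)(K-o)$. In Mahler's basis,
$$Q_1\subset k^2\lambda_k(C)C\subset(\kappa h)^{-1}(K-o).$$
It follows that
$$o+\Big(1-\frac s{\kappa h}\Big)(K-o)\subset K^{-s}\subset K^{+s}\subset o+\Big(1+\frac s{\kappa h}\Big)(K-o).$$
This proves (6), and the same argument applies to $2K$. The last assertion follows from $K^{-1}\subset(K\cap\mathbb Z^k)+Q_{1/2}\subset K^{+1}$. ∎

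**Proposition 8.** For every $\varepsilon>0$ there are $\rho_1,h_1,C>0$ such that the following holds. If $A\subset\mathbb Z^k$ has thickness at least $h\ge h_1$ and $m(A)\le\rho_1|A|$, then
$$d_k(A)\ge(k-\varepsilon)\,m(A)-C|A|/h.$$

*Proof.* Let $\rho$ be given by Proposition 6 for $\varepsilon/2$. Choose an integer $J\ge2$ such that $\gamma=1/J$ satisfies
$$(2^k-k+\varepsilon/2)(1+\gamma)+4\cdot8^k\gamma\le2^k-k+\varepsilon.\tag{7}$$
Implied constants below depend only on $k$ and $\varepsilon$. We take $\rho_1$ small and $h_1$ large in terms of these.

The lattice $\Lambda_A$ has rank $k$. An affine bijection taking it to $\mathbb Z^k$ preserves every quantity in the statement, so assume that $\Lambda_A=\mathbb Z^k$. Use the basis and notation of Lemma 7, and write $m=m(A)$. Then
$$v=|A|+m+O(v/h).\tag{8}$$
In particular, $|A|/2\le v\le4|A|$.

**Step 1: choosing a scale.** Put $A_s=A+Q_s$, so that $\operatorname{vol}A_{1/2}=|A|$. Let $\ell_j=(kJ)^j$ for $0\le j\le J$. By (6) and (8),
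$$\operatorname{vol}(A_{\ell_J}\setminus A_{\ell_0})\le\operatorname{vol}K^{+\ell_J}-|A|\le m+O(v/h).$$
By pigeonhole, there is $j<J$ such that $\ell=\ell_j$ and $L=\ell_{j+1}/2$ satisfy
$$\operatorname{vol}(A_{2L}\setminus A_\ell)\le\gamma m+O(v/h).\tag{9}$$
Note that $1\le L=O(1)$ and $k\ell/(2L)=\gamma$.

**Step 2: smoothing.** Define continuous functions $\varphi,\psi:\mathbb R^k\to[0,1]$ by
$$\varphi(x)=\frac{\operatorname{vol}\big(A_{1/2}\cap(x+Q_L)\big)}{\operatorname{vol}Q_L},\qquad \psi(z)=\frac{\operatorname{vol}\big((A+A+Q_{1/2})\cap(z+Q_L)\big)}{\operatorname{vol}Q_L}.$$
Their integrals are $|A|$ and $|A+A|$, and $\varphi$ vanishes outside $A_{2L}\subset K^{+2L}$. By (6) and (8),
$$\int_K(1-\varphi)\le m+O(v/h),\tag{10}$$
$$\int_{2K}(1-\psi)\ge2^kv-|A+A|\ge2^km-d_k(A)-O(v/h).\tag{11}$$

For $a\in A$ we have $\psi(x+a)\ge\varphi(x)$, because $A+a\subset A+A$. Translating the argument of $\psi$ by a vector in $Q_\ell$ changes its value by at most $k\ell/(2L)=\gamma$. Therefore
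$$\psi(x+y)\ge\varphi(x)-\gamma\qquad(x\in\mathbb R^k,\ y\in A_\ell).\tag{12}$$

**Step 3: level sets.** For $0\le t\le1$ let
$$B_t=A\cup\{x\in K\cap A_\ell:\varphi(x)\ge t\}.$$
This set is compact and has convex hull $K$. By (9) and (10),
$$\int_0^1\operatorname{vol}(K\setminus B_t)\,dt=\int_K(1-\varphi)+\int_{K\setminus A_\ell}\varphi\le(1+\gamma)m+O(v/h).\tag{13}$$
The integrand on the left is nondecreasing in $t$. So for $t\le1-\gamma$,
$$\operatorname{vol}(K\setminus B_t)\le J\big(2m+O(v/h)\big)\le\rho v,$$
provided $\rho_1$ is small and $h_1$ is large. Proposition 6 thus applies to these sets $B_t$.

By (12), $\psi\ge t-\gamma$ on $B_t+B_t$, except possibly on the finite set $A+A$. Hence, for $t\le1-\gamma$,
$$\operatorname{vol}\{z\in2K:\psi(z)<t-\gamma\}\le(2^k-k+\varepsilon/2)\operatorname{vol}(K\setminus B_t).$$
Integrating over $t\in[0,1-\gamma]$ and using (13), we get
$$\int_{2K}(1-2\gamma-\psi)_+\le(2^k-k+\varepsilon/2)(1+\gamma)m+O(v/h).\tag{14}$$

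**Step 4: removing the truncation.** Let $Z=\{z\in2K:\psi(z)<1\}$. If $z\in Z$, there is a lattice point $u\notin A+A$ with $\|u-z\|_\infty\le L+\frac12$. The sets $A$ and $u-A$ are disjoint, so $A_{1/2}$ and $u-A_{1/2}$ meet in a null set. Thus $A_{1/2}$ covers at most half of the cube $u/2+Q_{L/4}$.

Since $L\ge1$, this cube lies in $z/2+Q_L$. Therefore $1-\varphi(z/2)\ge\frac12\,4^{-k}$ for every $z\in Z$. By (10),
$$\operatorname{vol}Z\le2\cdot8^k\int_K(1-\varphi)\le2\cdot8^km+O(v/h).\tag{15}$$

On $2K$ we have $1-\psi\le(1-2\gamma-\psi)_++2\gamma\mathbf 1_Z$. Combining (11), (14), (15) and (7) gives
$$2^km-d_k(A)\le(2^k-k+\varepsilon)m+O(v/h).$$
Since $v\le4|A|$, the proposition follows. ∎

*Proof of Theorem 1(a).* Apply Proposition 8 with $\varepsilon=k-1/c$. By (Q1), its hypotheses hold when $\Delta$ is small and $h_0$ is large. Multiplying its conclusion by $c$ gives $m(A)\le c\,d_k(A)+cC|A|/h$. ∎

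## 5. The full range of doubling constants

The next lemma is a version of the threshold phenomenon of [5, 6]. We prove the form that we need.

**Lemma 9.** For every $\Delta<1$ there is $C$ such that every sufficiently thick $A\subset\mathbb Z^k$ with $d_k(A)\le\Delta|A|$ satisfies $|\widehat{\operatorname{co}}(A)|\le C|A|$.

*Proof.* Otherwise there are sets $A_n$ with $d_k(A_n)\le\Delta|A_n|$ for which both the thickness and $|\widehat{\operatorname{co}}(A_n)|/|A_n|$ tend to infinity.

By (Q3), $A_n$ is covered by $w$ translates of a progression of size at most $|A_n|$, with generators $u_{n,i}$ and side lengths $L_{n,i}$. Since the thickness tends to infinity, we may assume that there are exactly $k$ generators, that they are linearly independent, and that $\min_iL_{n,i}\to\infty$. For a positive integer $q$ put
$$P_n(q)=\Big\{\sum_it_iu_{n,i}:t_i\in\tfrac1q\mathbb Z,\ |t_i|\le qL_{n,i}\Big\}.$$
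Then $|P_n(q)|\le(3q^2)^k|A_n|$. Choose $a_{n,1},\dots,a_{n,w}\in A_n$ with $A_n\subset\bigcup_j(a_{n,j}+P_n(1))$.

Fix a nonprincipal ultrafilter on $\mathbb N$, and say "most $n$" for a set of indices belonging to it. Let $W$ consist of the sequences $(x_n)$ in $\mathbb Q^k$ such that, for some fixed $q$, we have $x_n\in P_n(q)$ for most $n$. This is a rational subspace of $(\mathbb Q^k)^{\mathbb N}$. The quotient is a rational vector space, so it has a translation-invariant total order.

Let $\xi_1<\dots<\xi_r$ be the distinct classes of the $w$ sequences $(a_{n,j})_n$, and choose representatives $(b_{n,i})_n$ from among these sequences. For some fixed $q$ and most $n$, the nonempty sets
$$A_{n,i}=A_n\cap(b_{n,i}+P_n(q)),\qquad 1\le i\le r,$$
cover $A_n$. We have
$$2\xi_1<\xi_1+\xi_2<2\xi_2<\dots<2\xi_r.$$
So for most $n$ the $2r-1$ sets $A_{n,i}+A_{n,i}$ and $A_{n,i}+A_{n,i+1}$ are pairwise disjoint. Indeed, an intersection would put the difference of the corresponding sums of representatives in $P_n(4q)$.

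Suppose $r\ge2$. By (Q4), applied in the box $P_n(q)$,
$$|A_{n,i}+A_{n,i}|\ge2^k|A_{n,i}|-o(|A_n|).$$
Also $|A_{n,i}+A_{n,i+1}|\ge|A_{n,i}|+|A_{n,i+1}|-1$. Summing gives $|A_n+A_n|\ge(2^k+1-o(1))|A_n|$ for most $n$, contradicting $\Delta<1$.

So $r=1$. The set $b_{n,1}+P_n(q)$ is the intersection of a convex set with an affine lattice, so it contains $\widehat{\operatorname{co}}(A_n)$ for most $n$. This contradicts $|\widehat{\operatorname{co}}(A_n)|/|A_n|\to\infty$. ∎

*Proof of Theorem 1(b).* Let $\Delta_0,g_0$ be given by part (a) with $c=2$, let $C$ be given by Lemma 9, and take $h_0$ large enough for both results. If $d_k(A)\le\Delta_0|A|$, then $0\le m(A)\le2d_k(A)+g_0|A|/h$. Otherwise $m(A)\le C|A|\le(C/\Delta_0)d_k(A)$. In both cases
$$m(A)\le\max(1,C/\Delta_0)\big(2d_k(A)+g_0|A|/h\big).\qquad∎$$

## 6. Optimality: proof of Theorem 1(c)

**The constant.** Let $T=\operatorname{conv}(0,e_1,\dots,e_k)$. Fix $\theta\in(0,1)$, and put $s=\lfloor\theta n\rfloor$ and
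$$A=(nT\cap\mathbb Z^k)\cup\{(n+s)e_1\}.$$
Then $\Lambda_A=\mathbb Z^k$, and the thickness tends to infinity with $n$. The convex hull is a simplex of volume $(1+s/n)\operatorname{vol}(nT)$, so
$$m(A)=(\theta+o(1))|A|.$$
Apart from one point, $A+A$ consists of $2nT\cap\mathbb Z^k$ and the points $(n+s)e_1+x$ with $x\in nT\cap\mathbb Z^k$ and $\sum x_i>n-s$. Hence
$$d_k(A)=\big(1-(1-\theta)^k+o(1)\big)|A|.$$
Given $\Delta>0$, choose $\theta<\Delta/k$ and let $n\to\infty$. Any admissible constant must satisfy
$$c\ge\frac\theta{1-(1-\theta)^k}\ge\frac1k,$$
and the last inequality is strict for $k\ge2$. The set $T\cup\{(1+\theta)e_1\}$ gives the same bound in Theorem 2.

**The error term.** The cube $A=\{1,\dots,h\}^k$ has thickness $h$, since a hyperplane contains at most $h^{k-1}$ of its points. It has $m(A)=0$ and
$$d_k(A)=(2h-1)^k-(2h)^k\le-|A|/h.$$
So the error term must be at least $c|A|/h$.

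**The threshold.** Let $A=\{1,\dots,n\}^k\cup\{(L,1,\dots,1)\}$ with $n\ge2$. Its thickness is at least $n$, and $d_k(A)\le|A|$. For fixed $n$, however, $m(A)\to\infty$ as $L\to\infty$. ∎

## 7. Proof of Theorem 3

Use the basis of Lemma 7, and put $v=\operatorname{vol}K$ and $p=(k+1)2^{-k}$. Triangulate the lower convex hull of the graph of $f$ without new vertices. Projecting divides $K$ into simplices with vertices in $A$. On each of them, $\hat f$ is affine and agrees with $f$ at the vertices.

Choose one such simplex $T$ with probability $\operatorname{vol}(T)/v$. Then choose a random pair $(X,Y)$ as follows.

* With probability $p$, take $X$ uniform on $T$, and take $Y$ to be an independent uniformly random vertex of $T$.
* With probability $1-p$, use the affine image in $T$ of the coupling in Theorem 4, with $N=k+1$. This case does not occur when $k=1$.

Then $X$ is uniform on $K$, and $X+Y$ is uniform on $2K$. Conditional on the second case, $Y$ is uniform on $K$. Conditional on the first, $Y\in A$ and the mean of $f(Y)$ is $v^{-1}\int_K\hat f$.

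Take $U$ uniform on $(0,1)^k$, independent of these choices, and round coordinatewise:
$$X'=\lfloor X+U\rfloor,\qquad Y'=\lceil Y-U\rceil.$$
Let $(W,W')$ be any of $(X,X')$, $(Y,Y')$ and $(X+Y,X'+Y')$. Given $(X,Y)$, the coordinates of $W'$ are independent integers, and $W_i'$ has mean $W_i$ and satisfies $|W_i'-W_i|<1$. These properties force
$$\mathbb P(W'=a\mid X,Y)=\prod_i(1-|a_i-W_i|)_+\qquad(a\in\mathbb Z^k).$$
As a function of $W$, this kernel has integral $1$ and is supported in $a+Q_1$.

Suppose $W$ is uniform on $C\in\{K,2K\}$. Then $\mathbb P(W'=a)$ is at most $1/\operatorname{vol}C$, equals this value for $a\in C^{-1}$, and vanishes for $a\notin C^{+1}$. There are $O(v/h)$ lattice points in $C^{+1}\setminus C^{-1}$, since the unit cubes centred at them lie in $C^{+2}\setminus C^{-2}$. So every bounded function $F$ on $\mathbb Z^k$ satisfies
$$\mathbb EF(W')=\frac1{\operatorname{vol}C}\sum_{C\cap\mathbb Z^k}F+O(\|F\|_\infty/h).\tag{16}$$

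In the first case $Y'=Y$. Thus (16) shows that $X',Y'\in A$ with probability $1-O(1/h)$. On that event, $f^\square(X'+Y')\le f(X')+f(Y')$. Extend $f$, $\hat f$ and $f^\square$ by zero outside their domains, and take expectations:
$$\frac1{2^kv}\sum_{A+A}f^\square\le\frac{2-p}v\sum_Af+\frac pv\int_K\hat f+O(1/h).$$
When $X+Q_1\subset K$, Jensen's inequality gives $\hat f(X)\le\mathbb E[\hat f(X')\mid X]$. By (6) and (16), it follows that $\int_K\hat f\le\sum_A\hat f+O(v/h)$. Substituting and multiplying by $2^kv$ gives
$$(k+1)\sum_A(f-\hat f)\le2^{k+1}\sum_Af-\sum_{A+A}f^\square+O(v/h).$$
Since $v=O(|A|)$, this is the required inequality.

For optimality, use the example from [1]. Let $K=n\operatorname{conv}(0,e_1,\dots,e_k)$, and let $f$ be $0$ at the vertices and $1$ elsewhere. Then $\hat f=0$. Apart from $o(|A|)$ points, $f^\square$ equals $1$ on the $k+1$ corners of $2K$ and $2$ elsewhere. Hence
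$$\sum_A(f-\hat f)=(1+o(1))|A|,\qquad 2^{k+1}\sum_Af-\sum_{A+A}f^\square=(k+1+o(1))|A|.\qquad∎$$

## References

1. P. van Hintum, H. Spink, M. Tiba, *Sets in $\mathbb Z^k$ with doubling $2^k+\delta$ are near convex progressions*, Adv. Math. (2023). Numbering follows the supplied version.
2. P. van Hintum, H. Spink, M. Tiba, *Sharp stability of Brunn–Minkowski for homothetic regions*.
3. P. van Hintum, H. Spink, M. Tiba, *Sharp $L^1$ inequalities for sup-convolution*.
4. P. van Hintum, H. Spink, M. Tiba, *Sharp quantitative stability of the planar Brunn–Minkowski inequality*.
5. P. van Hintum, P. Keevash, *Locality in sumsets*.
6. P. van Hintum, P. Keevash, *The sharp doubling threshold for approximate convexity*.
7. P. van Hintum, P. Keevash, M. Tiba, *On Ruzsa's discrete Brunn–Minkowski conjecture*.
8. A. Figalli, D. Jerison, *A sharp Freiman type estimate for semisums in two and three dimensional Euclidean spaces*.
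9. A. Figalli, P. van Hintum, M. Tiba, *Sharp quantitative stability of the Brunn–Minkowski inequality*.
10. B. Green, T. Tao, *Compressions, convex geometry and the Freiman–Bilu theorem*, Q. J. Math. (2006).
11. B. Wang, R. Wang, *Joint mixability*, Math. Oper. Res. (2016).
12. W. Rudin, *Real and Complex Analysis*, third edition.
13. J. W. S. Cassels, *An Introduction to the Geometry of Numbers*.
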